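\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}[1]{\left\Vert #1\right\Vert_{\mathrm{TV}}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Sharp estimates for the convergence to equilibrium\\ of ergodic telegraph processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider the telegraph process whose velocity flips at rate $a$ when it moves towards the origin and at rate $b>a$ otherwise. We show that, at every time and from every initial state, its total variation distance to equilibrium equals the tail of an explicit random variable, up to a factor depending only on $b/a$. This improves the estimate of Fontbona, Gu\'erin and Malrieu by a factor $t^{-3/2}$, yields the optimal exponential weight in the initial position, and proves that their rate is sharp. We also compute the exact large time equivalent of the distance. For position-dependent jump rates with enough refreshment, we identify the optimal exponential rate by a variational formula.
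\end{abstract}

\section{Introduction}

\subsection{The model and main results}

Kac's telegraph process \cite{kac} describes a particle which moves on the line at unit speed and turns back at random times. If turns are more frequent when the particle moves away from the origin, one obtains an ergodic process, which serves both as a model of bacterial chemotaxis and as the simplest zig-zag sampler. We study the Markov process $Z_t=(Y_t,W_t)$ on $\dR\times\{-1,+1\}$ with generator
\begin{equation}\label{eq:gen}
Lf(y,w)=w\partial_yf(y,w)+\big(a+(b-a)\ind_{\{yw>0\}}\big)\big(f(y,-w)-f(y,w)\big),
\end{equation}
where $0<a<b$. We write $\mu_t^z$ for the law of $Z_t$ when $Z_0=z=(y,w)$, and we set
\[
c=\frac{b-a}2,\quad \gamma=\frac{a+b}2,\quad m=\sqrt{ab},\quad \rho=\sqrt{\frac ba},\quad
\lambda_c=\gamma-m=\frac{(\sqrt b-\sqrt a)^2}2 .
\]
Fontbona, Gu\'erin and Malrieu \cite[Theorem 1.1]{FGM12} showed that the invariant law is $\mu=ce^{-2c|y|}dy\otimes\frac12(\delta_{-1}+\delta_{+1})$, and obtained by coupling the bound
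\begin{equation}\label{eq:FGM}
\TV{\mu_t^{z}-\mu_t^{\tilde z}}\le C(a,b)\,e^{r(a,b)(|y|\vee|\tilde y|)}e^{-\lambda_ct},
\end{equation}
with $C(a,b)=\rho^5\frac{a+b}{m+b}$ and $r(a,b)=\frac{3c}2\vee(b-m)$. A diffusive limit led them to expect that $\lambda_c$ is sharp and that $r(a,b)$ is not. We confirm both expectations by finding the order of the distance for all $t$ and $z$.

Let $\tau=\inf\{t>0:Y_t=0\}$, and let $\tau_z$ have the law of $\tau$ when $Z_0=z$. The length $S=\tau_{(0,+1)}$ of an excursion has mean $1/c$. Let $S^*$ have density $c\,\dP(S>t)$ on $(0,\infty)$, let $E$ be exponential with rate $a+b$, and put
\[
T_z=\tau_z+S^*+E,
\]
the three terms being independent. Our main result is the following.

\begin{thm}\label{th:main}
For every $z$ and every $t\ge0$,
\begin{equation}\label{eq:twosided}
\frac{a^2}{80\,b^2}\,\dP(T_z>t)\le\TV{\mu_t^z-\mu}\le\dP(T_z>t).
\end{equation}
Moreover, if $|y|\vee|\tilde y|\le x$ and $t>0$, then both $\TV{\mu_t^z-\mu_t^{\tilde z}}$ and $\TV{\mu_t^z-\mu}$ are at most
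\begin{equation}\label{eq:explicit}
\frac ba\,\min\left\{1,\ \frac{2\sqrt\rho\,(1+cx)}{(\lambda_ct)^{3/2}}\right\}e^{cx}\,e^{-\lambda_ct}.
\end{equation}
\end{thm}

Since $b/a<C(a,b)$ and $c\le\frac23r(a,b)$, the bound \eqref{eq:explicit} is smaller than \eqref{eq:FGM} for all values of the parameters and variables. In the diffusive regime, where $\gamma\to\infty$ with $c$ fixed and time is multiplied by $\gamma$, it gives $e^{cx}e^{-c^2t/2}$. This is the estimate for reflected Brownian motion used as a benchmark in \cite{FGM12}.

The next result shows that the factor $t^{-3/2}$ is exact. For $z=(y,w)$, let $\sigma=\sigma(z)$ be the sign of $y$, with $\sigma=w$ if $y=0$. Let $\eps=\eps(z)$ be $1$ if $\sigma w=1$ (the particle moves outwards) and $0$ otherwise, and let $\check z=(y,-w)$. Define
\begin{gather*}
\phi_+(z)=\rho^\eps e^{c|y|}\Big(m|y|+\eps-\frac\rho{\rho-1}\Big),\qquad
\phi_-(z)=\sigma\rho^\eps e^{c|y|}\Big(m|y|+\eps-\frac\rho{\rho+1}\Big),\\
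k_z(z')=\frac{\phi_+(z)\phi_+(\check z')+\phi_-(z)\phi_-(\check z')}{c\rho\sqrt{2\pi m}} .
\end{gather*}

\begin{thm}\label{th:asymp}
For every $z$, the signed measure $t^{3/2}e^{\lambda_ct}(\mu_t^z-\mu)$ converges in total variation norm to $k_z\,\mu$ as $t\to\infty$. In particular,
\[
\TV{\mu_t^z-\mu}\sim K(z)\,t^{-3/2}e^{-\lambda_ct},\qquad K(z)=\frac12\int|k_z|\,d\mu\in(0,\infty).
\]
\end{thm}

\begin{cor}\label{cor:opt}
(i) Suppose that $\TV{\mu_t^z-\mu_t^{\tilde z}}\le Ce^{r(|y|\vee|\tilde y|)}e^{-\lambda t}$ for all $z,\tilde z,t$. Then $\lambda\le\lambda_c$. If $\lambda=\lambda_c$, then $r\ge c$.

(ii) Let $u\in\dR$ and $t=\gamma|y|/c+um\sqrt{|y|/c^3}$. As $|y|\to\infty$, $\TV{\mu_t^z-\mu}$ tends to $\dP(N>u)$, where $N$ is a standard Gaussian variable.
\end{cor}

We also determine the rate for more general dynamics. Replace the jump rate in \eqref{eq:gen} by a measurable, locally bounded function $\Lambda(y,w)\ge0$, and write $\Lambda_\pm=\Lambda(\cdot,\pm1)$. We assume that $\Lambda_+-\Lambda_-$ has a primitive $U$ with $\int e^{-U}=1$, and that
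\[
\gamma(y)=\tfrac12\big(\Lambda_+(y)+\Lambda_-(y)\big)\quad\text{satisfies}\quad\gamma_0:=\inf\gamma>0 .
\]
No symmetry or monotonicity is required. The invariant law is then $\mu=e^{-U}dy\otimes\frac12(\delta_{-1}+\delta_{+1})$. Let $\lambda_*$ be the largest $\lambda\in[0,\gamma_0]$ such that
\begin{equation}\label{eq:Q}
\cQ_\lambda(G):=\int\Big(G'(y)^2-\lambda\big(2\gamma(y)-\lambda\big)G(y)^2\Big)e^{U(y)}dy\ge0
\quad\text{for all }G\in C_c^\infty(\dR).
\end{equation}

\begin{thm}\label{th:general}
Let $0<\lambda<\gamma_0$ and $\delta_0=\gamma_0-\lambda$.

(i) If $\lambda\le\lambda_*$, then for all $z=(y,w)$ and $t\ge0$,
\[
\TV{\mu_t^z-\mu}\le4\Big(\frac{\gamma_0}{\delta_0}\Big)^{3/2}
\Big(\int_0^\infty\Lambda(y+ws,w)^2e^{-\delta_0s}ds\Big)^{1/2}e^{U(y)/2}\,e^{-\lambda t}.
\]

(ii) If $\lambda>\lambda_*$, there are a compact set $A$ and $\eta>0$ such that $\sup_{z\in A}\TV{\mu_t^z-\mu}\ge\eta e^{-\lambda t}$ for all $t\ge0$.
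\end{thm}

Thus, for jump rates of at most polynomial growth, $\lambda_*$ is the optimal exponential rate as soon as $\lambda_*<\gamma_0$. By Proposition \ref{prop:gap}, this holds whenever $\gamma_0^2$ exceeds the spectral gap $\lambda_P$ of $e^{-U}dy$. If $\gamma$ is constant and $\inf\Lambda>0$, it always holds, and
\[
\lambda_*=\gamma-\sqrt{\gamma^2-\lambda_P}.
\]
For \eqref{eq:gen} one has $\lambda_P=c^2$, and we recover $\lambda_c$ together with the weight $e^{c|y|}$. We do not identify the rate when $\lambda_*=\gamma_0$.

To our knowledge, \eqref{eq:FGM} was the best available total variation bound for \eqref{eq:gen}. It was extended in \cite{FGM16} to even, monotone jump rates, with less explicit constants and no matching lower bound. Hypocoercive methods give exponential decay in $L^2$ for such models \cite{Mon,CRS}, without identifying the optimal rate. The $L^2$ spectrum is described in \cite{BVL} for unimodal zig-zag processes without refreshment, a case excluded by our assumption $\gamma_0>0$. For a related two-particle model, Hahn \cite{Hahn} uses hitting times to determine the exponential rate up to a constant factor. Singh, Sabhapandit and Kundu \cite{SSK} computed the law of $Y_t$ for \eqref{eq:gen} started at the origin with a symmetric velocity, and gave large time approximations of its density.

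Several of our tools come from earlier work. The decomposition into excursions is that of \cite{FGM12}. The upper bound in \eqref{eq:twosided} follows the approach of Brown \cite{Brown} and Lindvall \cite{Lin} to renewal processes with decreasing failure rate; it plays the role that the hitting time bound of \cite{LMT} plays for stochastically ordered processes. Trigonometric integrals like those below are classical for the M/M/1 queue \cite{AW}, and the correction $t^{-3/2}$ is known for reflected Brownian motion \cite{GW}. Theorem \ref{th:general} uses the link between two-velocity models and damped waves, exploited on the torus in \cite{BS,DE}. The description of real eigenvalues of a damped string through Schr\"odinger operators appears in \cite{CZ}.

\subsection{Preliminaries}

We use the normalization $\TV{\eta-\tilde\eta}=\sup_A|\eta(A)-\tilde\eta(A)|$ for probability measures. If both dominate a positive measure of mass $p$, their distance is at most $1-p$. We write $P_t$ for the semigroup and $d_z(t)=\TV{\mu_t^z-\mu}$.

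Until Section \ref{sec:general} the generator is \eqref{eq:gen}. It is invariant under $z\mapsto-z$, so we may assume that the initial state satisfies $\sigma(z)=+1$. Then $Z_\tau=(0,-1)$. We parametrize the Laplace variable $s$ by
\[
s=-\gamma+\frac m2\Big(\frac1\zeta+\zeta\Big),\qquad
\kappa=\frac m2\Big(\frac1\zeta-\zeta\Big),\qquad \psi=\rho\zeta .
\]
The map $\zeta\mapsto s$ is conformal from $\{0<|\zeta|<1\}$ onto $\mathbb C\setminus[-\gamma-m,-\lambda_c]$. For real $s\ge-\lambda_c$ we have $\zeta\in(0,1]$ and $\kappa=\sqrt{(s+\gamma)^2-m^2}$. The points $s=0$ and $s=-2\gamma$ correspond to $(\psi,\kappa)=(1,c)$ and $(-1,-c)$. Direct computation gives
\begin{equation}\label{eq:alg}
2s\psi=(1-\psi)(b-a\psi),\quad 2(s+2\gamma)\psi=(1+\psi)(b+a\psi),\quad 2(c+\kappa)\psi=(1+\psi)(b-a\psi).
\end{equation}
In this notation, the hitting time formulas of \cite[Section 2.1]{FGM12} read
\begin{equation}\label{eq:hit}
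\dE\,e^{-s\tau_z}=\psi^{\eps}e^{(c-\kappa)|y|},\qquad s\ge-\lambda_c .
\end{equation}
This expression is multiplicative in $|y|$ and $\eps$. Hence $\tau_z$ is stochastically smaller than $\tau_{(x,+1)}$ when $|y|\le x$.

Section \ref{sec:exc} describes the excursions and the returns to the origin. Theorem \ref{th:main} is proved in Section \ref{sec:main}. In Section \ref{sec:law} we compute the transition law and deduce Theorem \ref{th:asymp} and Corollary \ref{cor:opt}. Section \ref{sec:general}, which is independent of the others, proves Theorem \ref{th:general}.

\section{Excursions and returns to the origin}\label{sec:exc}

\subsection{Occupation and renewal measures}

Let $Q_r^\pm=\dP_{(0,\pm1)}(Z_r\in\cdot\,,\tau>r)$. These two measures are exchanged by $z\mapsto-z$.

\begin{lem}\label{lem:occ}
For $s\ge0$ and $y>0$, the measure $\int_0^\infty e^{-sr}Q^+_r\,dr$ has Lebesgue density $e^{-(c+\kappa)y}$ at $(y,+1)$ and $\psi e^{-(c+\kappa)y}$ at $(y,-1)$. In particular,
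\begin{equation}\label{eq:mu}
\mu=\frac c2\int_0^\infty(Q_r^++Q_r^-)\,dr .
\end{equation}
\end{lem}

\begin{proof}
Let $s>0$. Since the speed is $1$, the density $n(y)$ at $(y,+1)$ is the expected sum of $e^{-sr}$ over the times $r<\tau$ at which $Y$ crosses $y$ upwards. Each such crossing starts an excursion above $y$, which is a translated copy of an excursion above $0$. By the strong Markov property, the density at $(y,-1)$ is $\psi n(y)$, and $n(y+y')=n(y)n(y')$. As $n$ is positive and integrable, $n(y)=e^{-\beta y}$ for some $\beta>0$. The total mass is $(1+\psi)/\beta=(1-\psi)/s$, so $\beta=c+\kappa$ by \eqref{eq:alg}. The case $s=0$ follows by monotone convergence.
\end{proof}

Let $F$ be the law of $S$, and let $q=a/b$.

\begin{lem}\label{lem:ren}
The law of $S^*$ is $(1-q)\sum_{n\ge1}q^{n-1}F^{*n}$. Moreover, as measures on $[0,\infty)$,
\begin{gather}
\sum_{n\text{ even}}(1-q^n)F^{*n}=\frac c2(1-e^{-2\gamma r})\,dr,\qquad
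\sum_{n\text{ odd}}(1-q^n)F^{*n}=\frac c2(1+e^{-2\gamma r})\,dr,\label{eq:parity}\\
\sum_{n\ge0}F^{*n}=\delta_0+\Big(c+\frac a2\,\dP(S>r)\Big)dr.\label{eq:ren}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:alg}, $\dE e^{-sS^*}=c(1-\psi)/s=(1-q)\psi/(1-q\psi)$, which proves the first claim. Also by \eqref{eq:alg},
\begin{equation}\label{eq:poles}
\frac1{1-\psi}-\frac1{1-q\psi}=\frac cs,\qquad
\frac1{1+\psi}-\frac1{1+q\psi}=-\frac c{s+2\gamma}.
\end{equation}
The half sum and half difference of these identities are the Laplace transforms of \eqref{eq:parity}. Finally, $\sum_n F^{*n}=c\,dr+\delta_0+\frac q{1-q}\cL(S^*)$ and $cq/(1-q)=a/2$.
\end{proof}

\subsection{The tail of the excursion length}

\begin{lem}\label{lem:inv}
Let $\ell\ge0$ and $\Phi=e^{-\kappa\ell}R(\zeta)$. Here $R$ is a real rational function whose poles in the closed unit disc are simple and belong to $\{\pm1,\pm1/\rho\}$. For large $s$, $\Phi$ is the Laplace transform of a signed measure on $[\ell,\infty)$ whose density at $t>\ell$ is
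\[
\sum_{s\in\{0,-2\gamma\}}\operatorname{Res}_s\big(e^{st}\Phi\big)
+\frac m\pi\int_0^\pi e^{-(\gamma-m\cos\theta)t}\,\im\big(\Phi|_{\zeta=e^{i\theta}}\big)\sin\theta\,d\theta .
\]
\end{lem}

\begin{proof}
Since $\kappa=s+\gamma-m\zeta$, we have $\Phi=e^{-(s+\gamma)\ell}\Psi$, where $\Psi=e^{m\zeta\ell}R(\zeta)$ is holomorphic at $s=\infty$. Invert the Laurent series of $\Psi$ term by term and shift by $\ell$. This gives an atom at $\ell$ and, for $t>\ell$, the density $\frac1{2\pi i}\oint e^{st}\Phi\,ds$, the integral being over a large circle. Now shrink the circle onto $[-\gamma-m,-\lambda_c]$, collecting the residues. The remaining contour is the circle $|\zeta|=1$ run clockwise, and $ds=-\kappa\,d\zeta/\zeta$. The factor $\kappa$ cancels the poles at $\pm1$ and equals $-im\sin\theta$ at $e^{i\theta}$. Grouping $\theta$ and $-\theta$ gives the formula.
\end{proof}

Taking $\Phi=\psi$, we see that $S$ has the density
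\begin{equation}\label{eq:fS}
f_S(t)=\frac{m\rho}\pi\int_0^\pi e^{-(\gamma-m\cos\theta)t}\sin^2\theta\,d\theta .
\end{equation}
This is the law of a busy period of the M/M/1 queue with rates $a/2$ and $b/2$.

\begin{lem}\label{lem:tail}
The function $e^{\lambda_ct}\dP(S>t)$ is nonincreasing on $[0,\infty)$, and for $t>0$
\begin{equation}\label{eq:tailS}
\dP(S>t)\le\frac{\sqrt\rho\,(\rho-1)}{2\sqrt\pi}(\lambda_ct)^{-3/2}e^{-\lambda_ct}.
\end{equation}
For all $t\in\dR$, we have $\dP(S^*>t)\le e^{-\lambda_ct}$ and
\begin{equation}\label{eq:dropE}
\dP(T_z>t)\le2\,\dP(\tau_z+S^*>t).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:fS}, $S$ is a mixture of exponential variables with rates at least $\lambda_c$, and therefore so is $S^*$. This gives the monotonicity, the bound on $\dP(S^*>t)$, and $\dP(S>t)\le f_S(t)/\lambda_c$. With $u=1-\cos\theta$,
\[
e^{\lambda_ct}f_S(t)\le\frac{m\rho}\pi\int_0^\infty\sqrt{2u}\,e^{-mtu}du=\frac{\rho}{\sqrt{2\pi m}}\,t^{-3/2}.
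\]
Since $\lambda_c/m=(\rho-1)^2/(2\rho)$, this proves \eqref{eq:tailS}.

By Lemma \ref{lem:ren}, $S^*$ is stochastically larger than $S$. Its failure rate $c\,\dP(S>t)/\dP(S^*>t)$ is thus at most $c$. Hence $\dP(S^*+E>t)\le\dE(e^{cE})\,\dP(S^*>t)$ for all real $t$. As $\dE e^{cE}=2\gamma/(2\gamma-c)\le2$, conditioning on $\tau_z$ gives \eqref{eq:dropE}.
\end{proof}

\section{The distance to equilibrium}\label{sec:main}

Let $\sigma(z)=+1$. The successive visits to the origin occur with velocities $-1,+1,-1,\dots$ and are separated by independent copies of $S$. Decomposing according to the last visit before $t$, we get
\begin{equation}\label{eq:last}
\mu_t^z=\dP_z(Z_t\in\cdot\,,\tau>t)+\int_{[0,t]}Q^-_{t-r}\,R_z^-(dr)+\int_{[0,t]}Q^+_{t-r}\,R_z^+(dr),
\end{equation}
where $R_z^-=\cL(\tau_z)*\sum_{n\text{ even}}F^{*n}$ and $R_z^+=\cL(\tau_z)*\sum_{n\text{ odd}}F^{*n}$.

\subsection{The upper bound}

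By \eqref{eq:parity}, both $R_z^-$ and $R_z^+$ dominate $\frac c2\dP(\tau_z+E\le r)\,dr$. Therefore
\[
\mu_t^z\ge\xi_t^z:=\frac c2\int_0^t\dP(\tau_z+E\le t-r)\,(Q_r^++Q_r^-)\,dr .
\]
By symmetry this also holds if $\sigma(z)=-1$. The mass of $\xi_t^z$ is $\dP(T_z\le t)$, and $\mu\ge\xi_t^z$ by \eqref{eq:mu}. This proves the upper bound in \eqref{eq:twosided}.

Now let $|y|\vee|\tilde y|\le x$ and $\bar z=(x,+1)$. By stochastic domination, the three measures $\mu_t^z$, $\mu_t^{\tilde z}$ and $\mu$ all dominate $\xi_t^{\bar z}$. To prove \eqref{eq:explicit} it is thus enough to bound $\dP(T_{\bar z}>t)$.

\subsection{Explicit tail estimates}

Lemma \ref{lem:tail} and \eqref{eq:hit} give
\[
\dP(T_{\bar z}>t)\le\dE\big(e^{\lambda_c(\tau_{\bar z}+E)}\big)e^{-\lambda_ct}
=\rho e^{cx}\,\frac{2(1+\rho^2)}{(1+\rho)^2}\,e^{-\lambda_ct}\le\rho^2e^{cx-\lambda_ct},
\]
because $\rho(1+\rho)^2-2(1+\rho^2)=\rho^3+\rho-2\ge0$. This is the first bound in \eqref{eq:explicit}. The second one is
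\begin{equation}\label{eq:poly}
\dP(T_{\bar z}>t)\le2\rho^{5/2}(1+cx)(\lambda_ct)^{-3/2}e^{cx-\lambda_ct}.
\end{equation}

Suppose first that $t\le x$. Since $\lambda_c=c(\rho-1)/(\rho+1)$, we have $\lambda_ct\le cx$ and $e^{cx-\lambda_ct}\ge e^{cx/\rho}\ge\sqrt{cx/\rho}$. The right hand side of \eqref{eq:poly} is then larger than $1$.

Suppose now that $t>x$. By Lemma \ref{lem:ren}, the Laplace transform of $\tau_{\bar z}+S^*$ is
\[
\Phi=\rho e^{cx}e^{-\kappa x}\,\frac{(\rho^2-1)\zeta^2}{\rho-\zeta}
=\rho(\rho^2-1)e^{cx}\sum_{n\ge1}\rho^{-n}e^{-\kappa x}\zeta^{n+1},
\]
which has no pole in $0<|\zeta|\le1$. At $\zeta=e^{i\theta}$ with $0\le\theta\le\pi$,
\[
|\im(e^{-\kappa x}\zeta^{n+1})|=|\sin(mx\sin\theta+(n+1)\theta)|\le(mx+n+1)\sin\theta .
\]
Sum over $n$ and compare Lemma \ref{lem:inv} with \eqref{eq:fS}. On $(x,\infty)$, the density of $\tau_{\bar z}+S^*$ is at most
\[
(\rho+1)\Big(mx+1+\frac\rho{\rho-1}\Big)e^{cx}f_S .
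\]
Using \eqref{eq:dropE}, \eqref{eq:tailS} and $(\rho^2-1)m=2\rho c$, we obtain
\[
\dP(T_{\bar z}>t)\le\sqrt{\rho/\pi}\,\big(2\rho cx+(\rho+1)(2\rho-1)\big)(\lambda_ct)^{-3/2}e^{cx-\lambda_ct}.
\]
The bracket is at most $3\rho^2(1+cx)$ and $3/\sqrt\pi<2$, so \eqref{eq:poly} holds.

\subsection{The lower bound}

We use one test function to detect $\tau_z$ and another to detect $S^*$. The first comes from a reflection identity.

\begin{lem}\label{lem:refl}
Let $A_+=[0,\infty)\times\{+1\}$ and $A_-=(-\infty,0)\times\{+1\}$. If $\sigma(z)=+1$, then
\begin{equation}\label{eq:refl}
\mu_t^z(A_+)-\mu_t^z(A_-)=\dP_z(\tau>t,\ W_t=+1).
\end{equation}
Consequently, $\dP(\tau_z>t)\le5\rho^2d_z(t)$ for all $z$ and $t$.
\end{lem}

\begin{proof}
By \eqref{eq:last} and Lemma \ref{lem:occ}, the functions $t\mapsto\dP_z(Z_t\in A_+,\tau\le t)$ and $t\mapsto\dP_z(Z_t\in A_-)$ have the same Laplace transform, namely
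\[
\dE\big(e^{-s\tau_z}\big)\,\frac{\psi}{(1-\psi^2)(c+\kappa)} .
\]
Both are right-continuous, so they are equal. This proves \eqref{eq:refl}.

Call $p(t)$ the right hand side of \eqref{eq:refl}. Since $\mu(A_+)=\mu(A_-)$, we have $p(t)\le2d_z(t)$. Before $\tau$, the velocity leaves $+1$ at rate $b$ and leaves $-1$ at rate $a$, and the origin can only be reached with velocity $-1$. Hence $p'(t)=a\,\dP(\tau_z>t)-2\gamma p(t)$ for almost every $t$, with $p$ absolutely continuous. It follows that
\[
p(t)\ge a\int_0^te^{-2\gamma(t-r)}\dP(\tau_z>r)\,dr\ge\frac{1-e^{-2\gamma t}}{1+\rho^2}\,\dP(\tau_z>t).
\]
The paths with no jump give $\mu_t^z$ an atom of mass at least $e^{-bt}$, so $d_z(t)\ge e^{-2\gamma t}$. Altogether, $\dP(\tau_z>t)\le e^{-2\gamma t}+(1+\rho^2)p(t)\le(3+2\rho^2)d_z(t)$.
\end{proof}

Let $s_0=\lambda_c(\rho^2+\rho+1)/\rho$, so that $\psi(s_0)=1/\rho$ by \eqref{eq:alg}. Our second test function is $f(z)=\dE e^{-s_0\tau_z}\in[0,1]$.

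\begin{lem}\label{lem:test}
We have $\mu(f)\le\frac4{3(\rho+1)}$ and, for all $t\ge0$,
\[
P_tf(0,\pm1)-\mu(f)\ge(\rho+1)^{-3}\,\dP(S^*>t).
\]
\end{lem}

\begin{proof}
Start at the origin and sum $e^{-s_0(r-t)}$ over the zeros $r>t$ of $Y$. By the Markov property, the first term has mean $P_tf(0,\pm1)$, and the whole sum has mean $P_tf(0,\pm1)/(1-\psi(s_0))$. Comparing with \eqref{eq:ren},
\[
P_tf(0,\pm1)=\Big(1-\frac1\rho\Big)\Big(\frac c{s_0}+\frac a2\int_0^\infty e^{-s_0r}\dP(S>t+r)\,dr\Big).
\]
Letting $t\to\infty$ and using the upper bound in \eqref{eq:twosided}, we find
\[
\mu(f)=\Big(1-\frac1\rho\Big)\frac c{s_0}=\frac{\rho+1}{\rho^2+\rho+1}\le\frac4{3(\rho+1)} .
\]
The functions $e^{-s_0r}$ and $e^{\lambda_cr}\dP(S>t+r)$ are nonincreasing in $r$. They are therefore positively correlated under $\lambda_ce^{-\lambda_cr}dr$, which gives
\[
\int_0^\infty e^{-s_0r}\dP(S>t+r)\,dr\ge\frac{\lambda_c}{\lambda_c+s_0}\int_0^\infty\dP(S>t+r)\,dr
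=\frac\rho{(\rho+1)^2}\,\frac{\dP(S^*>t)}c .
\]
It remains to use $a/(2c)=1/(\rho^2-1)$.
\end{proof}

We can now finish the proof of Theorem \ref{th:main}. By the strong Markov property at $\tau$, Lemma \ref{lem:test} and $f\ge0$,
\[
d_z(t)\ge P_tf(z)-\mu(f)\ge(\rho+1)^{-3}\dP(\tau_z\le t<\tau_z+S^*)-\mu(f)\,\dP(\tau_z>t).
\]
Together with Lemma \ref{lem:refl}, this yields
\[
\dP(\tau_z+S^*>t)\le\Big((\rho+1)^3+5\rho^2\big(1+\tfrac43(\rho+1)^2\big)\Big)d_z(t)\le40\rho^4d_z(t).
\]
The lower bound in \eqref{eq:twosided} follows from \eqref{eq:dropE}. \qed

\section{The transition law and its asymptotics}\label{sec:law}

\subsection{A spectral formula}

For $\theta\in[0,\pi]$, put $\alpha=\alpha_\theta(z)=m|y|\sin\theta+\eps\theta$ and
\[
\varphi_\theta^+(z)=\rho^\eps e^{c|y|}\,\frac{\sin\alpha-\rho\sin(\alpha-\theta)}{|1-\rho e^{i\theta}|},\qquad
\varphi_\theta^-(z)=\sigma\rho^\eps e^{c|y|}\,\frac{\sin\alpha+\rho\sin(\alpha-\theta)}{|1+\rho e^{i\theta}|}.
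\]

\begin{prop}\label{prop:law}
On the set $D_t=\{z'=(y',w'):|y|+|y'|<t\}$, the measure $\mu_t^z$ has the following density with respect to $\mu$:
\begin{equation}\label{eq:law}
1-ww'e^{2c(|y|+|y'|)-2\gamma t}
+\frac a{\pi c}\int_0^\pi e^{-(\gamma-m\cos\theta)t}\sum_\pm\varphi_\theta^\pm(z)\varphi_\theta^\pm(\check z')\,d\theta .
\end{equation}
\end{prop}

\begin{proof}
Assume $\sigma(z)=+1$. Write $x=|y|$, $x'=|y'|$, $\sigma'=\sigma(z')$, $\eps'=\eps(\check z')$ and $\alpha'=\alpha_\theta(\check z')$. According to \eqref{eq:last}, the Lebesgue density of $\int_0^\infty e^{-st}\mu_t^z\,dt$ at $z'$ is $g=\frac{1+\sigma'}2g_0+g_1$, where $g_0$ comes from the times before $\tau$ and $g_1$ from the later ones. By \eqref{eq:hit} and Lemma \ref{lem:occ},
\[
g_1=\frac12\,\psi^{\eps+\eps'}e^{c(x-x')}e^{-\kappa(x+x')}\Big(\frac1{1-\psi}-\frac{\sigma'}{1+\psi}\Big).
\]
From $(x,-1)$, the path before $\tau$ is a descent at unit speed, interrupted at rate $a$ by independent excursions. The level $u<x$ is first reached at a time with transform $e^{(c-\kappa)(x-u)}$. Hence, if $\eps=0$,
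\[
g_0=\eps'\ind_{\{x'<x\}}e^{(c-\kappa)(x-x')}+a\psi^{\eps'}\int_0^{x\wedge x'}e^{(c-\kappa)(x-u)}e^{-(c+\kappa)(x'-u)}du .
\]
If $\eps=1$, the path starts with an excursion above $x$. We then multiply this expression by $\psi$ and add $\ind_{\{x'>x\}}\psi^{\eps'}e^{-(c+\kappa)(x'-x)}$. Using $2\kappa+m\zeta=m/\zeta$, we find in all cases
\[
g_0=\rho^{\eps+\eps'-1}e^{c(x-x')}\frac m{2\kappa}
\Big(e^{-\kappa|x-x'|}\zeta^{(\eps-\eps')\operatorname{sgn}(x-x')}-e^{-\kappa(x+x')}\zeta^{\eps+\eps'}\Big).
\]
Since $m/(2\kappa)=\zeta/(1-\zeta^2)$, Lemma \ref{lem:inv} applies to each term, with $\ell\le x+x'$. Integrate against a continuous, compactly supported function of $z'$ and use uniqueness of Laplace transforms and right-continuity in $t$. This shows that the density provided by that lemma is the Lebesgue density of $\mu_t^z$ on $D_t$.

Only $g_1$ has poles at $s=0$ and $s=-2\gamma$. By \eqref{eq:poles}, they contribute
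\[
\frac c2e^{-2cx'}+\frac c2\sigma'(-1)^{\eps+\eps'}e^{2cx-2\gamma t},
\qquad\text{where}\quad\sigma'(-1)^{\eps+\eps'}=-ww'.
\]
At $\zeta=e^{i\theta}$ we have $e^{-\kappa x}\zeta^\eps=e^{i\alpha}$, $e^{-\kappa x'}\zeta^{\eps'}=e^{i\alpha'}$ and $m/(2\kappa)=i/(2\sin\theta)$. Therefore
\[
\sin\theta\,\im g=\tfrac12\rho^{\eps+\eps'-1}e^{c(x-x')}(I_\rho+\sigma'I_{-\rho}),\qquad
I_p=\sin\alpha\sin\alpha'+\sin\theta\,\im\frac{pe^{i(\alpha+\alpha')}}{1-pe^{i\theta}} .
\]
Let $h=1-pe^{-i\theta}$. Since $h/\bar h=1+2ip\sin\theta/\bar h$,
\[
I_p=\tfrac12\cos(\alpha-\alpha')-\tfrac12\operatorname{Re}\big(e^{i(\alpha+\alpha')}h/\bar h\big)
=\frac{\im(e^{i\alpha}h)\,\im(e^{i\alpha'}h)}{|h|^2},
\]
and $\im(e^{i\alpha}h)=\sin\alpha-p\sin(\alpha-\theta)$. Dividing by the density $\frac c2e^{-2cx'}$ of $\mu$ and using $m/\rho=a$ gives \eqref{eq:law}.
\end{proof}

\subsection{Large times and optimality}

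\begin{proof}[Proof of Theorem \ref{th:asymp}]
As $\theta\to0$, we have $\varphi_\theta^\pm/\theta\to\mp\phi_\pm$. Moreover,
\[
|\varphi_\theta^\pm(z)|\le\frac{\rho(\rho+1)}{\rho-1}(1+m|y|)e^{c|y|}\,\theta ,
\]
and the right hand side is $\mu$-integrable. The quantity $t^{3/2}\int_0^\pi e^{-m(1-\cos\theta)t}\theta^2d\theta$ is bounded and tends to $\sqrt{\pi/2}\,m^{-3/2}$, the integrand concentrating at $0$. By dominated convergence, the last term of \eqref{eq:law}, multiplied by $t^{3/2}e^{\lambda_ct}$, tends to $k_z$ in $L^1(\mu)$. The second term has norm $O(te^{-2\gamma t})$ in $L^1(D_t,\mu)$, which is negligible. So the restriction of $t^{3/2}e^{\lambda_ct}(\mu_t^z-\mu)$ to $D_t$ converges to $k_z\mu$.

It remains to treat $D_t^c$. We have $\mu(\phi_-)=0$ by symmetry. Since $m/c=2\rho/(\rho^2-1)$,
\[
\mu(\phi_+)=(1+\rho)\Big(\frac mc-\frac\rho{\rho-1}\Big)+\rho=0 .
\]
Hence $\mu(k_z)=0$, and $(\mu_t^z-\mu)(D_t^c)=-(\mu_t^z-\mu)(D_t)=o(t^{-3/2}e^{-\lambda_ct})$. Also $\mu(D_t^c)=O(e^{-2ct})$ with $2c>\lambda_c$. Thus both $\mu$ and $\mu_t^z$ give $D_t^c$ a mass $o(t^{-3/2}e^{-\lambda_ct})$, and the convergence follows.

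Finally, $\phi_+$ and $\phi_-$ are linearly independent and have no common zero, so $K(z)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
(i) We have $k_{(0,+1)}\ne k_{(0,-1)}$, so Theorem \ref{th:asymp} forces $\lambda\le\lambda_c$. Suppose that $\lambda=\lambda_c$. Taking $t=0$ shows that $r\ge0$. Take $\tilde z=(0,+1)$. By \eqref{eq:explicit} and the triangle inequality, $d_z(t)\le C'e^{r|y|-\lambda_ct}$. Lemma \ref{lem:refl} then gives $\dE e^{-s\tau_z}=O(e^{r|y|})$ for each $s\in(-\lambda_c,0)$. By \eqref{eq:hit}, $c-\kappa(s)\le r$. Now let $s\downarrow-\lambda_c$.

(ii) By \eqref{eq:hit}, $\tau_{(x,-1)}$ has the law at time $x$ of a subordinator with mean $\gamma x/c$ and variance $m^2x/c^3$. The variable $T_z$ is obtained from $\tau_{(|y|,-1)}$ by adding an independent term whose law does not depend on $|y|$. By the central limit theorem and \eqref{eq:twosided}, $\limsup d_z(t)\le\dP(N>u)$. Conversely, for $|y|>R$, the event $\{|Y_t|>R\}$ gives $d_z(t)\ge\dP(\tau_{(|y|-R,-1)}>t)-e^{-2cR}$. Let $|y|\to\infty$ and then $R\to\infty$.
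\end{proof}

\section{Position-dependent jump rates}\label{sec:general}

We now work in the setting of Theorem \ref{th:general}. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(e^Udy)$. For $0<\lambda<\gamma_0$, let $\delta=\gamma-\lambda\ge\delta_0$ and $\omega=\lambda(2\gamma-\lambda)=\lambda^2+2\lambda\delta$. We write $\cQ$ both for the form $\cQ_\lambda$, extended to compactly supported $H^1$ functions, and for the associated bilinear form. Since $\omega$ increases with $\lambda$, we have $\cQ\ge0$ exactly when $\lambda\le\lambda_*$.

\subsection{A damped wave equation}

Call $f$ a \emph{test function} if it is Lipschitz with compact support. Let $g(t,\cdot)=P_tf$ for such an $f$. It has compact support, locally uniformly in $t$. Since $\|P_hf-f\|_\infty=O(h)$, $g$ is Lipschitz in $t$. Conditioning on the first jump gives $g(t+h,y,w)=g(t,y+wh,w)+O(h)$ locally uniformly. So $g$ is locally Lipschitz in $(t,y)$, and it solves $\partial_tg=Lg$ almost everywhere. Writing $g_\pm=g(\cdot,\cdot,\pm1)=u\pm j$, this equation becomes
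\begin{equation}\label{eq:uj}
\partial_t(ue^{-U})=\partial_y(je^{-U}),\qquad\partial_tj=\partial_yu-2\gamma j .
\end{equation}
The first identity shows that $\mu$ is invariant, so $P_t$ is a contraction of $L^2(\mu)$.

If $\mu(f)=0$, then $G(t,y)=\int_{-\infty}^yue^{-U}$ has compact support in $y$. Its derivatives $G_t=je^{-U}$ and $G_y=ue^{-U}$ are locally Lipschitz, and
\[
\|P_tf\|_{L^2(\mu)}^2=\|G_t\|^2+\|G_y\|^2,\qquad G_{tt}+2\gamma G_t=e^{-U}(e^UG_y)_y .
\]
The function $V=e^{\lambda t}G$ therefore satisfies
\begin{equation}\label{eq:wave}
\langle V_{tt}+2\delta V_t,\chi\rangle=-\cQ(V,\chi)
\end{equation}
for every compactly supported $\chi\in H^1$. Put $H=\|V_t\|^2+\cQ(V)$ and $B=\langle V,V_t\rangle+\langle\delta V,V\rangle$. Taking $\chi=V_t$ and $\chi=V$ in \eqref{eq:wave} gives
\begin{equation}\label{eq:energy}
H'=-4\langle\delta V_t,V_t\rangle,\qquad B'=\|V_t\|^2-\cQ(V).
\end{equation}

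\begin{lem}\label{lem:L2}
If $\lambda\le\lambda_*$, then $\|P_tf\|_{L^2(\mu)}\le Me^{-\lambda t}\|f\|_{L^2(\mu)}$ for every centered $f\in L^2(\mu)$, with $M=\sqrt{10}\,\gamma_0/\delta_0$.
\end{lem}

\begin{proof}
By density we may assume that $f$ is a centered test function of norm $1$. Since $\cQ\ge0$ and $\omega\ge\lambda\gamma\ge\lambda^2$, we have $\lambda^2\|G\|^2\le\lambda\langle\gamma G,G\rangle\le\langle\omega G,G\rangle\le\|G_y\|^2$. At time $0$, this gives
\[
H(0)\le(\|G_t\|+\|G_y\|)^2\le2,\qquad
\lambda B(0)=\lambda\langle G,G_t\rangle+\lambda\langle\gamma G,G\rangle\le\tfrac32 .
\]
Let $p=\lambda/\delta_0$. By \eqref{eq:energy} and $\cQ\ge0$, we have $\|V_t\|^2\le H\le2$ and $\int_0^\infty\|V_t\|^2dt\le1/(2\delta_0)$. Hence $\lambda B\le(3+p)/2$ at all times. Young's inequality gives $\langle\delta V,V\rangle\le2B+\|V_t\|^2/\delta_0$, so
\[
\lambda\langle\delta V,V\rangle\le3(1+p),\qquad\lambda^2\|V\|^2\le3p(1+p).
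\]
Finally,
\begin{align*}
e^{2\lambda t}\|P_tf\|^2_{L^2(\mu)}&=\|V_t-\lambda V\|^2+\cQ(V)+\langle\omega V,V\rangle\\
&\le2H+3\lambda^2\|V\|^2+2\lambda\langle\delta V,V\rangle\le10+15p+9p^2\le10(1+p)^2,
\end{align*}
and $1+p=\gamma_0/\delta_0$.
\end{proof}

\subsection{The upper bound}

We prove Theorem \ref{th:general}(i). By reflection of the line, we may assume that $w=+1$. Let $f$ be a test function with $|f|\le1$, and let now $g=P_tf-\mu(f)$. By \eqref{eq:uj},
\[
\partial_t\big((g_+^2+g_-^2)e^{-U}\big)=\partial_y\big((g_+^2-g_-^2)e^{-U}\big)-2\gamma(g_+-g_-)^2e^{-U}.
\]
Fix $t$ and $0\le s\le t$. Integrate this identity over $\{(r,y'):t-s<r<t,\ y'<y+t-r\}$. The function $g_+^2-g_-^2$ vanishes far to the left, and the terms in $g_+$ cancel on the oblique boundary. Dropping the dissipation and the energy at time $t$, we get
\[
I(s):=\int_0^sg_-(t-v,y+v)^2e^{-U(y+v)}dv\le\|g(t-s,\cdot)\|^2_{L^2(\mu)}\le M^2e^{-2\lambda(t-s)}.
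\]
Let $\lambda'=(\lambda+\gamma_0)/2$. An integration by parts gives
\begin{equation}\label{eq:trace}
\int_0^te^{-2\lambda's}dI(s)\le\frac{\lambda'}{\lambda'-\lambda}M^2e^{-2\lambda t}\le\frac{2\gamma_0}{\delta_0}M^2e^{-2\lambda t}.
\end{equation}

The first jump time from $(y,+1)$ is almost surely finite, since otherwise $U$ would be bounded above on $[y,\infty)$. Its density is $k(s)=\Lambda_+(y+s)\exp(-\int_y^{y+s}\Lambda_+)$. As $U'-2\Lambda_+=-2\gamma$,
\[
J^2:=\int_0^\infty k(s)^2e^{U(y+s)+2\lambda's}ds\le e^{U(y)}\int_0^\infty\Lambda_+(y+s)^2e^{-\delta_0s}ds .
\]
Condition on the first jump, and apply the Cauchy--Schwarz inequality to each of the two terms, using $\int e^{-U}=1$ and \eqref{eq:trace}:
\[
|g_+(t,y)|\le2\int_t^\infty k(s)\,ds+\int_0^tk(s)\,|g_-(t-s,y+s)|\,ds
\le\Big(2+M\sqrt{2\gamma_0/\delta_0}\Big)Je^{-\lambda t}.
\]
The supremum of the left hand side over $f$ is $2d_z(t)$. Therefore $d_z(t)\le(1+\sqrt5)(\gamma_0/\delta_0)^{3/2}Je^{-\lambda t}$, which proves (i). \qed

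\subsection{The lower bound}

We prove Theorem \ref{th:general}(ii). Since $\lambda>\lambda_*$, there is $G_0\in C_c^\infty$ with $\cQ(G_0)<0$. The function $f(y,w)=e^{U(y)}(G_0'(y)-\lambda wG_0(y))$ is a centered test function. For this $f$ we have $V(0)=G_0$ and $V_t(0)=0$. Let
\[
\beta(t,r)=\langle V_t(t),V_t(r)\rangle-\cQ(V(t),V(r)).
\]
This function is symmetric and locally Lipschitz. By \eqref{eq:wave},
\[
\partial_t\beta=-2\langle\delta V_t(t),V_t(r)\rangle-\cQ(V(t),V_t(r))-\cQ(V_t(t),V(r)),
\]
which is also symmetric in $(t,r)$. Thus $\partial_t\beta=\partial_r\beta$, and $\beta$ depends only on $t+r$. Since $H$ is nonincreasing,
\[
-\cQ(V(t),G_0)=\beta(t,0)=\beta(t/2,t/2)\ge-H(t/2)\ge-H(0)=|\cQ(G_0)|.
\]
Both $\sup_y|G(t,y)|$ and $\int|G_y(t,y)|\,dy$ are at most $\|P_tf\|_{L^1(\mu)}$. The left hand side above is therefore at most a constant times $e^{\lambda t}\|P_tf\|_{L^1(\mu)}$. Hence $\|P_tf\|_{L^1(\mu)}\ge\eta_0e^{-\lambda t}$ for some $\eta_0>0$.

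We pass to total variation by time reversal. Write $\check f(z)=f(\check z)$. For test functions $f_i=u_i+wj_i$, equation \eqref{eq:uj} and an integration by parts give
\[
\int Lf_1\,\check f_2\,d\mu=\int(2\gamma j_1j_2-j_1u_2'-u_1'j_2)\,e^{-U}dy,
\]
which is symmetric in $f_1,f_2$. So, for any test function $h$, the integral $\int P_{t-r}f(z)\,P_r\check h(\check z)\,\mu(dz)$ does not depend on $r$. If $|h|\le1$, since $\mu(\check f)=0$,
\[
\int h\,P_tf\,d\mu=\int\check f\,\big(P_t\check h-\mu(\check h)\big)\,d\mu\le2\|f\|_{L^1(\mu)}\sup_{z\in A}d_z(t),
\]
where $A$ is the support of $\check f$. Taking the supremum over $h$ proves (ii). \qed

\subsection{The rate and the spectral gap}

Let $\lambda_P$ be the largest constant such that $\lambda_P\int f^2e^{-U}\le\int f'^2e^{-U}$ for all locally Lipschitz $f\in L^2(e^{-U}dy)$ with $\int fe^{-U}=0$.

\begin{prop}\label{prop:gap}
(a) If $\gamma_0^2>\lambda_P$, then $\lambda_*<\gamma_0$.

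(b) If $\gamma$ is constant and $\inf\Lambda>0$, then $\gamma^2>\lambda_P$ and $\lambda_*=\gamma-\sqrt{\gamma^2-\lambda_P}$.

(c) If $U$ is convex and $\Lambda_+\wedge\Lambda_-$ is bounded, as for the rates of \cite{FGM16}, then $\lambda_*>0$.
\end{prop}

\begin{proof}
We first recall the classical fact that $\lambda_P$ equals $\vartheta:=\inf_{G\in C_c^\infty\setminus\{0\}}\|G'\|^2/\|G\|^2$. Given $G$, let $f$ be the centered primitive of $Ge^U$. Then $\|G\|^2=-\int fG'\le\lambda_P^{-1/2}\|G\|\|G'\|$, so $\vartheta\ge\lambda_P$. Conversely, for a centered $f$,
\[
\Big|\int fG'\Big|=\Big|\int f'G\Big|\le\vartheta^{-1/2}\Big(\int f'^2e^{-U}\Big)^{1/2}\|G'\| .
\]
The functions $G'e^U$ are dense among centered functions of $L^2(e^{-U}dy)$, so $\lambda_P\ge\vartheta$.

Claim (a) now follows from $\gamma_0(2\gamma-\gamma_0)\ge\gamma_0^2$. For the other two, write $G=e^{-U/2}\chi$, so that $\|G\|^2=\int\chi^2$ and $\|G'\|^2=\int(\chi'-U'\chi/2)^2$.

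In case (b), $\|U'\|_\infty<2\gamma$. Taking $\chi(y)=\chi_0(y/n)$ with $n\to\infty$ gives $\lambda_P\le\|U'\|_\infty^2/4<\gamma^2$. Condition \eqref{eq:Q} reads $\lambda(2\gamma-\lambda)\le\lambda_P$, whence the formula.

In case (c), $-\int U'\chi\chi'=\frac12\int\chi^2\,dU'\ge0$, so $\|G'\|^2\ge\frac14\|U'G\|^2$. Moreover $\lambda_P>0$, as for every log-concave law \cite{Bob}. Since $\gamma=\Lambda_+\wedge\Lambda_-+|U'|/2$ is at most a constant times $1+U'^2$, condition \eqref{eq:Q} holds for small $\lambda>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} J. Abate and W. Whitt, Simple spectral representations for the M/M/1 queue, \emph{Queueing Systems} 3 (1988).

\bibitem{BS} \'E. Bernard and F. Salvarani, Optimal estimate of the spectral gap for the degenerate Goldstein--Taylor model, \emph{J. Stat. Phys.} 153 (2013).

\bibitem{BVL} J. Bierkens and S. M. Verduyn Lunel, Spectral analysis of the zigzag process, arXiv:1905.01691.

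\bibitem{Bob} S. G. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, \emph{Ann. Probab.} 27 (1999).

\bibitem{Brown} M. Brown, Bounds, inequalities, and monotonicity properties for some specialized renewal processes, \emph{Ann. Probab.} 8 (1980).

\bibitem{CRS} V. Calvez, G. Raoul and C. Schmeiser, Confinement by biased velocity jumps: aggregation of \emph{Escherichia coli}, arXiv:1404.0643.

\bibitem{CZ} S. Cox and E. Zuazua, The rate at which energy decays in a damped string, \emph{Comm. Partial Differential Equations} 19 (1994).

\bibitem{DE} H. Dietert and J. Evans, Finding the jump rate for fastest decay in the Goldstein--Taylor model, arXiv:2103.10064.

\bibitem{FGM12} J. Fontbona, H. Gu\'erin and F. Malrieu, Quantitative estimates for the long-time behavior of an ergodic variant of the telegraph process, \emph{Adv. in Appl. Probab.} 44 (2012), arXiv:1006.0982.

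\bibitem{FGM16} J. Fontbona, H. Gu\'erin and F. Malrieu, Long time behavior of telegraph processes under convex potentials, \emph{Stochastic Process. Appl.} 126 (2016), arXiv:1507.03503.

\bibitem{GW} P. W. Glynn and R. J. Wang, On the rate of convergence to equilibrium for reflected Brownian motion, \emph{Queueing Systems} 89 (2018).

\bibitem{Hahn} L. Hahn, Steady state and mixing of two run-and-tumble particles interacting through jamming and attractive forces, arXiv:2501.11379.

\bibitem{kac} M. Kac, A stochastic model related to the telegrapher's equation, \emph{Rocky Mountain J. Math.} 4 (1974).

\bibitem{Lin} T. Lindvall, On coupling of renewal processes with use of failure rates, \emph{Stochastic Process. Appl.} 22 (1986).

\bibitem{LMT} R. B. Lund, S. P. Meyn and R. L. Tweedie, Computable exponential convergence rates for stochastically ordered Markov processes, \emph{Ann. Appl. Probab.} 6 (1996).

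\bibitem{Mon} P. Monmarch\'e, Hypocoercive relaxation to equilibrium for some kinetic models via a third order differential inequality, arXiv:1306.4548.

\bibitem{SSK} P. Singh, S. Sabhapandit and A. Kundu, Run-and-tumble particle in inhomogeneous media in one dimension, arXiv:2004.11041.

\end{thebibliography}

\end{document}
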